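\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gr}{\mathfrak{g}}
\newcommand{\Ins}{\mathsf{Ins}}
\newcommand{\GT}{\mathsf{GT}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\dd}{\mathrm{d}}

\title{The upper-tail rate function of the Airy sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate function in the upper-tail large deviation principle for the Airy sheet, the full fixed-time marginal of the directed landscape. For $k$ starting points, the rate is the least total Dirichlet energy of $k$ lines that produce the given profiles by last passage percolation and obey $k$ explicit obstacle conditions. For the whole sheet the same holds with infinitely many lines. Every minimizing metric of the $k$-point problem is recovered from its lines by an explicit formula. We also prove that the rate of an arbitrary finite-rate metric equals the total energy of the lines that Greene's formula assigns to it. The proof rests on a duality of planted networks that exchanges the entropy and non-entropy shocks of Burgers' equation.
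\end{abstract}

\maketitle

\section{Introduction}

The directed landscape $\cL(s,x;t,y)$, constructed in \cite{DOV}, is the conjectured universal limit of planar random growth. It is assembled from independent rescaled copies of the \textbf{Airy sheet} $\cL(0,\cdot\,;1,\cdot)$. A single row $\cL(0,x;1,\cdot)$ of the sheet is a parabolic Airy process. The whole sheet gives the KPZ fixed point at time one for all initial data simultaneously. In this paper we compute the upper-tail rate function of the sheet.

We first recall the large deviation principle (LDP) of Das, Dauvergne and Vir\'ag \cite{DDV}. A \textbf{path} is an $H^1$ function $\gamma$ on a closed time interval, and $\gr(\gamma)$ is its graph. A \textbf{network} is a measure $\mu=\sum_\gamma\rho_\gamma\delta_\gamma$ on $\R^2$ of finite \textbf{cost}
\begin{equation}
I(\mu):=\frac43\sum_\gamma\int\rho_\gamma(t)^{3/2}\,\dd t .
\end{equation}
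Here $\gamma$ runs over countably many paths, no two of which meet at a time interior to both, and $\rho_\gamma\delta_\gamma$ is the image of $\rho_\gamma(t)\,\dd t$, $\rho_\gamma\ge0$, under $t\mapsto(t,\gamma(t))$. A network defines the metric
\[
e_\mu(s,x;t,y):=\sup\Big\{\mu(\gr(\pi))-\int_s^t\dot\pi^2\ :\ \pi(s)=x,\ \pi(t)=y\Big\}.
\]
A maximizer is a \textbf{geodesic}, and we say that $\pi$ \textbf{collects} $\mu(\gr(\pi))$. The zero network gives $d(s,x;t,y):=-(y-x)^2/(t-s)$.

Set $\cL_\eps(s,x;t,y):=\eps\cL(s,x\eps^{-1/2};t,y\eps^{-1/2})$. By \cite[Theorem~1.1 and Section~1.1]{DDV}, $\cL_\eps$ satisfies an LDP with speed $\eps^{-3/2}$ for uniform convergence on bounded sets. The rate function has compact sublevel sets, equals $I(\mu)$ at $e_\mu$, and is infinite at all other metrics. The map $\mu\mapsto e_\mu$ is one-to-one. This is our only probabilistic input.

By contraction, the rate of a marginal is the least cost of a network producing it. We write $S_\mu(x,y):=e_\mu(0,x;1,y)$ for the \textbf{sheet} of $\mu$. Mass outside $[0,1]\times\R$ does not affect it, so from now on all times lie in $[0,1]$.

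Das and Tsai \cite{DT} solved the minimization problem for one row of $S_\mu$. The rate is a Brownian energy, and the optimal height function is found by running Burgers' equation backward in time. Neither statement carries over directly to two rows. Different rows share parts of the network, so their costs do not add. Moreover the optimal height functions have entropy shocks (Example~\ref{ex.Y}), which a backward solution never has.

\subsection{Result for finitely many rows}

Let $P_x(y):=-(y-x)^2$. The \textbf{energy} of $\varphi:\R\to\R$ relative to $x$ is
\begin{equation}
Q_x(\varphi):=\int_\R\Big(\frac14(\psi')^2+\psi\Big)\dd y,\qquad \psi:=\varphi-P_x ,
\end{equation}
if $\psi$ is nonnegative and locally absolutely continuous, and is $\infty$ otherwise. For compactly supported $\psi$, integration by parts gives $\frac14\int((\varphi')^2-(P_x')^2)$, the functional of \cite{DT}. Since $\frac14(\psi')^2+\psi\ge|\psi'|\sqrt\psi$, finite energy forces $\psi$ to be bounded and to vanish at infinity.

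Given $S:\R^2\to\R$, we \textbf{insert} the line $\varphi$ at $x$ by setting
\begin{equation}\label{e.ins}
(\Ins_{x,\varphi}S)(x',y):=\varphi(y)+
\begin{cases}
\sup_{z\le y}\{S(x',z)-\varphi(z)\}, & x'>x,\\
0, & x'=x,\\
\sup_{z\ge y}\{S(x',z)-\varphi(z)\}, & x'<x.
\end{cases}
\end{equation}
Fix distinct points $x_1,\dots,x_k$, in any order. For an ensemble $\varphi=(\varphi_1,\dots,\varphi_k)$, put $Q(\varphi):=\sum_jQ_{x_j}(\varphi_j)$ and
\begin{equation}\label{e.Sj}
S^{k+1}(x,y):=P_x(y),\qquad S^j:=\Ins_{x_j,\varphi_j}S^{j+1},\qquad S_\varphi:=S^1 .
\end{equation}
Call $\varphi$ \textbf{admissible} if $Q_{x_j}(\varphi_j)<\infty$ and $\varphi_j\ge S^{j+1}(x_j,\cdot)$ for every $j$.

When $x_1<\dots<x_k$, these are notions from last passage percolation across lines. The row at $x_j$ is the passage value from line $j$ to line $1$,
\[
S_\varphi(x_j,y)=\sup_{z_{j-1}\le\dots\le z_1\le z_0=y}\Big\{\varphi_j(z_{j-1})+\sum_{i<j}\big(\varphi_i(z_{i-1})-\varphi_i(z_i)\big)\Big\},
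\]
and admissibility asks each line to stay above an obstacle built from the later ones,
\[
\varphi_j(y)\ge\sup_{y=z_j\le\dots\le z_k}\Big\{P_{x_j}(z_k)+\sum_{i>j}\big(\varphi_i(z_{i-1})-\varphi_i(z_i)\big)\Big\}.
\]

To describe minimizers we need a map from networks to ensembles and a map back. Bold letters denote tuples, always rearranged in increasing order, and $y^m:=(y,\dots,y)$. For $m$-tuples $\bx,\by$ define the \textbf{multi-path value}
\begin{equation}
E_\mu(s,\bx;t,\by):=\sup\Big\{\mu\Big(\bigcup_{i}\gr(\pi_i)\Big)-\sum_i\int_s^t\dot\pi_i^2\ :\ \pi(s)=\bx,\ \pi(t)=\by\Big\},
\end{equation}
with value $0$ when $m=0$. Paths may overlap, but mass is collected only once. Sorting the paths changes neither term, so we may assume $\pi_1\le\dots\le\pi_m$. The \textbf{lines of $\mu$} are defined by Greene's formula
\begin{equation}\label{e.greene}
W_1[\mu](y)+\dots+W_j[\mu](y):=E_\mu\big(0,(x_1,\dots,x_j);1,y^j\big).
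\end{equation}

For the map back, write $\bz\prec\bz'$ if $z_1'\le z_1\le z_2'\le\dots\le z_l\le z'_{l+1}$. Define the following supremum over Gelfand--Tsetlin patterns:
\[
\GT[g_1,\dots,g_n](y):=g_1(y)+\sup_{y=\bz^1\prec\dots\prec\bz^n}\ \sum_{l=2}^n\sum_{a=1}^l(g_l-g_{l-1})(z^l_a).
\]
Given $\varphi$, set $h_j(1,\cdot):=\varphi_j$, and define $h_k,\dots,h_1$ at $p\in(0,1)\times\R$ by
\begin{equation}\label{e.hj}
h_j(p)+\dots+h_k(p):=\inf_y\big\{\varphi_j(y)-\GT[\varphi_{j+1},\dots,\varphi_k,d(p;1,\cdot)](y)\big\}.
\end{equation}
For $p=(s,w)$ and $0<s<t\le1$, let
\begin{equation}\label{e.ephi}
e_\varphi(p;t,y):=h_1(p)+\dots+h_k(p)+\GT[h_1(t,\cdot),\dots,h_k(t,\cdot),d(p;t,\cdot)](y).
\end{equation}

\begin{thm}\label{t.main}
Let $\Lambda\subset\{x_1,\dots,x_k\}\times\R$ and $f:\Lambda\to\R$ be arbitrary.
\begin{enumerate}
\item We have
\begin{equation}\label{e.main}
\inf\big\{I(\mu):S_\mu|_\Lambda=f\big\}=\inf\big\{Q(\varphi):\varphi\text{ admissible},\ S_\varphi|_\Lambda=f\big\}.
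\end{equation}
\item If this value is finite, both infima are attained. For every minimizer $\mu$, the ensemble $\varphi=(W_1[\mu],\dots,W_k[\mu])$ minimizes the right side, $S_\mu=S_\varphi$ on $\R^2$, and $e_\mu=e_\varphi$.
\end{enumerate}
\end{thm}

For $k=1$, admissibility only requires finite energy, \eqref{e.hj} is the backward Hopf--Lax formula, and we recover the rate and the optimal height function of \cite[Theorem~1.1]{DT}. For general $k$ we do not claim that minimizers are unique, nor that every minimizing ensemble consists of the lines of a minimizing network.

The theorem describes the landscape under the corresponding conditioning.

\begin{cor}\label{c.main}
Let $\Lambda$ be closed, let $f$ be continuous, and suppose that \eqref{e.main} is finite. Let $\mathcal T(r)$ be the event that $|\cL_\eps(0,x;1,y)-f(x,y)|<r$ on $\Lambda\cap[-1/r,1/r]^2$. If $O$ is an open set of metrics containing all the minimizing metrics of Theorem~\ref{t.main}, then
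\[
\limsup_{r\to0}\limsup_{\eps\to0}\eps^{3/2}\log\mathbf P\big[\cL_\eps\notin O\,\big|\,\mathcal T(r)\big]<0 .
\]
\end{cor}

\subsection{Examples}

For two full rows, the right side of \eqref{e.main} is a classical obstacle problem.

\begin{prop}\label{p.two}
Let $x_1<x_2$, prescribe $S_\mu(x_j,\cdot)=f_j$ for $j=1,2$, and put $\Delta:=f_2-f_1$. The rate is finite if and only if $Q_{x_1}(f_1)$ and $Q_{x_2}(f_2)$ are finite and $\Delta$ is nondecreasing. It then equals $Q_{x_1}(f_1)+Q_{x_2}(f_*)$, where $f_*$ is the unique minimizer of $Q_{x_2}(g)$ subject to
\begin{equation}\label{e.taut}
\max\{P_{x_2},P_{x_1}+\Delta\}\le g\le f_2,\qquad g=f_2\ \text{ on }\operatorname{supp}(\dd\Delta).
\end{equation}
The minimizing network is unique, and its metric is $e_{(f_1,f_*)}$.
\end{prop}

Thus the second line equals $f_2$ where $\Delta$ increases. On each interval where $\Delta$ is constant, it is the taut string between the two obstacles in \eqref{e.taut}.

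\begin{ex}\label{ex.Y}
Take $x_1=-1$ and $x_2=1$, and require $S_\mu(\pm1,0)=\alpha$ with $0<\alpha\le8$. Put $b:=1+\sqrt{1+\alpha}$ and $y_*:=1-b/2$. Up to time reversal, this problem was solved by hand in \cite[Section~2]{DDV}. The optimal network has two branches from $(0,\pm1)$ to $(2/b,0)$, followed by a vertical trunk. Its cost is $\frac43+2\alpha+\frac43(1+\alpha)^{3/2}=\frac43b^3-2b^2$.

Let $\varphi_1$ linearly interpolate $(-1,0)$, $(y_*,0)$, $(0,\alpha)$, $(b-1,-b^2)$ and equal $P_{-1}$ elsewhere. Let $\varphi_2$ linearly interpolate $(1-b,-b^2)$, $(y_*,0)$, $(1,0)$ and equal $P_1$ elsewhere. This ensemble is admissible and meets the constraints. Its energies are $\frac76b^3-2b^2$ and $\frac16b^3$, which add up to the cost above. The function $h_2$ has one shock, along $y=1-bt/2$. Until time $2/b$ this shock is the right branch of the network. Afterward it is not in the network, and is an entropy shock of $h_1$.
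\end{ex}

\subsection{Result for the whole sheet}

Now fix a dense sequence $x_1,x_2,\dots$ of distinct reals. An infinite ensemble is admissible if all its initial segments are. The row of $S_{(\varphi_1,\dots,\varphi_k)}$ at $x_j$ does not depend on $k\ge j$, and we denote it by $S_\varphi(x_j,\cdot)$.

\begin{thm}\label{t.sheet}
The rescaled Airy sheet $\cL_\eps(0,\cdot\,;1,\cdot)$ satisfies an LDP in $C(\R^2)$, for locally uniform convergence, with speed $\eps^{-3/2}$ and good rate function
\[
J(S)=\min\Big\{\sum_{j\ge1}Q_{x_j}(\varphi_j):\ \varphi\text{ admissible},\ S_\varphi(x_j,\cdot)=S(x_j,\cdot)\text{ for all }j\Big\},
\]
where $\min\emptyset:=\infty$.
\end{thm}

The last result concerns all networks, optimal or not. It expresses the full space-time rate function of \cite{DDV} as a sum of Brownian energies at a single time.

\begin{thm}\label{t.iso}
For every network $\mu$ in $[0,1]\times\R$ and every dense sequence as above,
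\[
I(\mu)=\sum_{j\ge1}Q_{x_j}\big(W_j[\mu]\big).
\]
\end{thm}

\subsection{Some related literature}

The closest works are \cite{DDV,DT}. For finitely many constraints, \cite[Proposition~2.1]{DDV} shows that optimal networks consist of line segments. To our knowledge, no formula for the joint rate of two rows was available. Quastel and Tsai \cite{QT} found the fixed-time rate of a single TASEP height function, within the theory of Jensen and Varadhan \cite{Jen,Var}. The entropy balance in Proposition~\ref{p.ent} is taken from \cite{DT,QT}. Upper tails of the Airy process are also accessible by Brownian resampling \cite{GH,Dau23}.

Formula \eqref{e.greene} is modeled on Greene's theorem \cite{Gre}. For the landscape itself, Dauvergne \cite{Dau21} used it, with the multi-path values of \cite{DZ}, to write $k$ rows of the sheet as last passage values across $k$ locally Brownian lines. Dauvergne and Vir\'ag \cite{DV} developed a Robinson--Schensted--Knuth correspondence for the landscape, and Theorem~\ref{t.iso} is a large deviation counterpart of its measure preservation. We do not use these results, and we make no claim about large deviations of the random multi-path values.

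Our duality is a macroscopic analogue of the multilayer polynuclear growth of \cite{PS} and of the dual points and multi-line process of \cite{FM}. See \cite{Bha} for a duality of the landscape itself, and \cite{Gab} for large deviations of multiclass invariant measures. The pushing argument in Section~\ref{s.push} is inspired by the interlacing dynamics of \cite{War,BF}. The integration over velocities in Section~\ref{s.iso} follows the idea of the kinetic formulation \cite{LPT}.

\subsection*{Outline}
Section~\ref{s.burgers} introduces dual networks and states their two main properties. Section~\ref{s.tools} proves the second property, constructs dual networks, and passes to general networks. Section~\ref{s.proofs} proves the results above.

\section{Burgers' equation and dual networks}\label{s.burgers}

\subsection{Tractable solutions}

Fix $x\in\R$ and put $h_d(t,y):=d(0,x;t,y)$. We consider
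\begin{equation}\label{e.hj.eq}
\partial_th=V^2,\qquad V:=-\tfrac12\partial_yh ,
\end{equation}
so that $V$ solves Burgers' equation $\partial_tV+V\partial_yV=0$. The following class is a variant of the one used in \cite{DT}.

\begin{defn}
A continuous semialgebraic function $h\ge h_d$ on $(0,1]\times\R$ is a \textbf{tractable solution from $x$} if \eqref{e.hj.eq} holds a.e.\ and there is a cone $\{|y-x|\le ct\}$ outside which $h=h_d$ and on which $V$ is bounded.
\end{defn}

Such an $h$ is locally Lipschitz, and $h-h_d=O(t)$ uniformly in $y$. By cell decomposition \cite{vdD}, there are finitely many \textbf{exceptional times}, including $0$ and $1$, with the following properties.
\begin{itemize}
\item Between consecutive exceptional times there are finitely many disjoint $C^1$ \textbf{boundary paths} $\ell$, off which $h$ is $C^2$.
\item $V$ extends continuously to each $\ell$ from the left and from the right, with limits $V_-$ and $V_+$. The sign of $V_+-V_-$ is constant along $\ell$.
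\end{itemize}
To see the continuous extension, note that the frontier of the graph of $V$ over a cell has dimension at most one. Hence the cluster set of $V$ is finite at all but finitely many points of $\ell$. It is also connected, so it is a single point. Any finite family of line segments can be included among the boundary paths. Off the boundary paths we set $V_\pm:=V$.

Differentiating $h$ along $\ell$ from either side gives
\begin{equation}
\sigma_\ell:=\tfrac{\dd}{\dd t}h(t,\ell(t))+\dot\ell^2=(V_--\dot\ell)^2=(V_+-\dot\ell)^2 .
\end{equation}
Call $\ell$ a \textbf{non-entropy shock} if $V_-<V_+$, and an \textbf{entropy shock} if $V_->V_+$. On a shock,
\begin{equation}\label{e.rh}
\dot\ell=\tfrac12(V_-+V_+),\qquad\sigma_\ell=\tfrac14(V_+-V_-)^2 .
\end{equation}
In particular shocks are Lipschitz paths and $\sigma_\ell$ is bounded on them.

\subsection{Dual triples and entropy production}

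\begin{defn}\label{d.dual}
A \textbf{dual triple} $(\mu,h,\mu')$ consists of a tractable solution $h$ and two networks carried by its boundary paths. Their densities $\rho,\rho'$ are continuous on each boundary path $\ell$ and satisfy
\[
(\rho,\rho')=(\sigma_\ell,0)\ \text{ on non-entropy shocks},\qquad(\rho,\rho')=(0,\sigma_\ell)\ \text{ on entropy shocks},
\]
and $\rho=\rho'\le\sigma_\ell$ on the remaining boundary paths.
\end{defn}

\begin{prop}\label{p.ent}
Every dual triple satisfies $I(\mu)=I(\mu')+Q_x(h(1,\cdot))$.
\end{prop}

\begin{proof}
Let $F(t):=\int(V(t,y)^2-(y-x)^2/t^2)\,\dd y$. Then $F(t)=O(t)$ and $F(1)=Q_x(h(1,\cdot))$. Off the boundary paths, $\partial_t(V^2)+\partial_y(\frac23V^3)=0$, and the same holds for $(y-x)/t$. Between exceptional times, \eqref{e.rh} therefore gives
\[
\dot F=\sum_\ell\Big(\dot\ell\,(V_-^2-V_+^2)-\tfrac23(V_-^3-V_+^3)\Big)=\sum_\ell\tfrac16(V_+-V_-)^3 .
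\]
The summand is $\frac43\sigma_\ell^{3/2}$ on non-entropy shocks and $-\frac43\sigma_\ell^{3/2}$ on entropy shocks.

It remains to check that $F$ is continuous at an exceptional time $t_0>0$. For a.e.\ $y$, the function $V(\cdot,y)$ is semialgebraic and locally bounded, so it has one-sided limits at $t_0$. Thus $V(t,\cdot)$ converges in $L^2_{\rm loc}$ as $t\to t_0^\pm$. By continuity of $h$, the limit is $V(t_0,\cdot)$.
\end{proof}

\subsection{Intertwining}

Fix a dual triple and write $h(t,\by):=\sum_ih(t,y_i)$. For $0<s<t\le1$ let
\[
D(s,\by;t,\by'):=h(t,\by')-h(s,\by)-E_\mu(s,\by;t,\by'),
\]
and define $D'$ in the same way from $\mu'$. Fix also a word in which the letters $y$ and $z$ alternate. We write $\by\sim\bz$ if the coordinates are weakly ordered as the word prescribes. For example, $zyz$ means $z_1\le y_1\le z_2$.

\begin{prop}\label{p.int}
We have $D,D'\ge0$. For every alternating word and all $\bz,\by'$,
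\begin{equation}\label{e.int}
\inf_{\by:\,\by\sim\bz}D(s,\by;t,\by')=\inf_{\bz':\,\by'\sim\bz'}D'(s,\bz;t,\bz').
\end{equation}
\end{prop}

\begin{cor}\label{c.id}
Put $E:=E_\mu$, $E':=E_{\mu'}$, $S:=S_\mu$, $S':=S_{\mu'}$ and $\varphi:=h(1,\cdot)$. Then
\begin{equation}\label{e.id1}
h=E(0,x;\cdot,\cdot),\qquad\varphi\ge S'(x,\cdot),\qquad S=\Ins_{x,\varphi}S'.
\end{equation}
For $m\ge0$, an $m$-tuple $\bx$ and an $(m+1)$-tuple $\by$,
\begin{equation}\label{e.id2}
E(0,(x,\bx);t,\by)-h(t,\by)=\sup_{\bz\prec\by}\big\{E'(0,\bx;t,\bz)-h(t,\bz)\big\}.
\end{equation}
For $m\ge0$, an $m$-tuple $\by$, $w\in\R$ and $0<s<t\le1$,
\begin{equation}\label{e.id3}
E(s,w^m;t,\by)-h(t,\by)=h(s,w)+\sup_{\bz\succ\by}\big\{E'(s,w^{m+1};t,\bz)-h(t,\bz)\big\}.
\end{equation}
\end{cor}

Both statements are proved in Section~\ref{s.push}.

\subsection{Idea of the proof}

Take a network $\mu$ and its height function $h$ from $x_1$. The non-entropy shocks of $h$ belong to $\mu$. Erase them, and plant the entropy shocks of $h$ instead. By Proposition~\ref{p.ent} this lowers the cost by the energy of the row at $x_1$. By \eqref{e.id1}, the old sheet is the new sheet with that row inserted. The one-row bound of \cite{DT} discards the entropy shocks, whereas here they become sources for the next line. Repeating the step at $x_2,\dots,x_k$ gives the lower bound in \eqref{e.main}.

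For the upper bound we run the step in reverse, solving backward in time from the line to be inserted. For a minimizer nothing is left after $k$ steps, and \eqref{e.id3} then determines the metric.

\section{Tools}\label{s.tools}

\subsection{Multi-path values and approximation}

Concatenating paths shows that
\[
E_\mu(s,\bx;t,\by)\ge E_\mu(s,\bx;r,\bz)+E_\mu(r,\bz;t,\by),
\]
which we call the triangle inequality. Note that $E_0=\sum_id(s,x_i;t,y_i)$.

\begin{lem}\label{l.basic}
For $m$-tuples and networks $\nu\le\mu$,
\begin{equation}\label{e.holder}
0\le E_\mu-E_\nu\le m\,(t-s)^{1/3}\big(\tfrac34I(\mu-\nu)\big)^{2/3}.
\end{equation}
For each $A<\infty$, the functions $E_\mu$ with $I(\mu)\le A$ are equicontinuous on compact subsets of $\{0\le s<t\le1\}\times\R^m\times\R^m$.
\end{lem}

\begin{proof}
At a.e.\ time a path lies on at most one path of the network. By H\"older's inequality it collects at most $\tau^{1/3}(\frac34I(\mu))^{2/3}$ from $\mu$ in time $\tau$. Applying this to $\mu-\nu$ gives \eqref{e.holder}. In particular, near-optimal paths have bounded Dirichlet energy when their endpoints range over a compact set.

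Move the endpoints by at most $\delta^2$ in time and space. Keep the paths on $[s+\delta,t-\delta]$ and join them linearly to the new endpoints. The collected mass drops by $O(\delta^{1/3})$. If a path had displacement $a=O(\delta^{1/2})$ on a discarded interval, its energy grows by at most $(a+\delta^2)^2/(\delta-\delta^2)-a^2/\delta=O(\delta)$.
\end{proof}

Write $\mu_n\Rightarrow E$ if $E_{\mu_n}\to E$ locally uniformly for every $m$. This convergence is metrizable. By Lemma~\ref{l.basic}, a sequence of bounded cost has a convergent subsequence. The limit need not be of the form $E_\mu$, because distinct paths may merge. We therefore define the \textbf{relaxed cost}
\[
\bar I(E):=\inf\big\{\liminf_nI(\mu_n):\mu_n\Rightarrow E\big\}.
\]
Clearly $\bar I(E_\mu)\le I(\mu)$. By \eqref{e.holder}, $\bar I(E)=0$ implies $E=E_0$.

\begin{lem}\label{l.move}
Let $\nu=\sum_i\rho_i\delta_{\gamma_i}$ be a finite sum whose paths have pairwise disjoint graphs. Suppose that $\gamma_i^n\to\gamma_i$ in $H^1$ and $\rho_i^n\to\rho_i$ in $L^{3/2}$, on the same time intervals. Then $\nu_n:=\sum_i\rho_i^n\delta_{\gamma_i^n}\Rightarrow E_\nu$.
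\end{lem}

\begin{proof}
Extend $\gamma_i^n-\gamma_i$ to $[0,1]$ by constants. Choose bounded Lipschitz functions $\chi_i(t,y)$ that equal $1$ near $\gr(\gamma_i)$ and $0$ near the other graphs. The map
\[
\pi\mapsto\pi+\sum_i\chi_i(t,\pi)(\gamma_i^n-\gamma_i)
\]
moves $\pi$ by $o(1)(1+\|\dot\pi\|_2)$ in $H^1$, and the image lies on $\gamma_i^n$ whenever $\pi$ lies on $\gamma_i$. Apply it to near-optimal paths and use equicontinuity to correct the endpoints. This gives $\liminf E_{\nu_n}\ge E_\nu$. For large $n$, the same map with the opposite sign takes $\gamma_i^n$ to $\gamma_i$, and gives $\limsup E_{\nu_n}\le E_\nu$.
\end{proof}

Call a network \textbf{$L$-simple} if it consists of finitely many pairwise disjoint closed line segments in $(0,1)\times\R$, with constant positive densities, and all speeds and densities are at most $L$. Call it \textbf{simple} if it is $L$-simple for some $L$.

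\begin{lem}\label{l.approx}
Given a network $\mu$ and $\eps>0$, there are a network $\nu\le\mu$ with $I(\mu-\nu)\le\eps$, a constant $L$, and $L$-simple networks $\nu_n\Rightarrow E_\nu$ with $I(\nu_n)\to I(\nu)$. Consequently, if $\bar I(E)<\infty$, there are simple $\mu_n\Rightarrow E$ with $I(\mu_n)\to\bar I(E)$.
\end{lem}

\begin{proof}
Keep finitely many paths of $\mu$ and shorten them slightly at both ends. Their graphs are then disjoint compact subsets of $(0,1)\times\R$. An $H^1$ path agrees, outside a set of times of small measure, with a uniformly close Lipschitz path. Replace each path by such a Lipschitz path, keep the density only where the two agree, and truncate it at a high level. This gives $\nu$ and $L$.

Now interpolate the paths linearly on a fine mesh and average the densities over the mesh intervals. Lemma~\ref{l.move} applies to the result. Deleting short time intervals around the mesh points makes the segments disjoint, with a negligible effect by \eqref{e.holder}. The last statement follows from \eqref{e.holder} and a diagonal argument.
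\end{proof}

\subsection{Pushing}\label{s.push}

\begin{proof}[Proof of Proposition~\ref{p.int}]
For a tuple of paths $\pi$ on $[s,t]$, define its \textbf{$\mu$-slack} as
\[
h(t,\pi(t))-h(s,\pi(s))+\sum_i\int_s^t\dot\pi_i^2-\mu\Big(\bigcup_i\gr(\pi_i)\Big).
\]
Then $D$ is the least $\mu$-slack with given endpoints, and $D'$ is the least $\mu'$-slack. Two paths have equal velocities at a.e.\ time at which they coincide. Hence, by \eqref{e.hj.eq}, the $\mu$-slack equals $\int_s^t\lambda(r)\,\dd r$, where
\begin{equation}\label{e.slack}
\lambda(r):=\sum_w\big(a_w\sigma_w-\rho(r,w)\big),\qquad\sigma_w:=(u_w-V_\pm(r,w))^2 .
\end{equation}
The sum runs over the positions $w$ occupied at time $r$. The number of paths at $w$ is $a_w$, and their common velocity is $u_w$. If $w=\ell(r)$ for a boundary path $\ell$, then $u_w=\dot\ell$ and $\sigma_w=\sigma_\ell$. Otherwise $\rho(r,w)=0$. So $\lambda\ge0$ and $D\ge0$. Likewise $D'\ge0$.

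Fix $\bz$ and ordered paths $\pi$ with $\pi(s)\sim\bz$. Put $F(s):=0$ and
\[
F(r):=\inf\{D'(s,\bz;r,\bz'):\pi(r)\sim\bz'\},\qquad s<r\le t .
\]
Steps 1 and 2 show that $F(t)\le\int_s^t\lambda$. Optimizing over $\pi$ then gives $\ge$ in \eqref{e.int}.

\smallskip\noindent\textbf{Step 1. Regularity of $F$.}
The relation $\pi(r)\sim\bz'$ confines each $z_i'$ to an interval whose endpoints are among the $\pi_j(r)$ and $\pm\infty$. At later times, let $\zeta_i$ be the point of this moving interval that is closest to $z_i'$. Then $|\dot\zeta_i|\le\max_j|\dot\pi_j|$ a.e. Since $V$ is locally bounded, the $\mu'$-slack of $\zeta$ on $[r,r']$ is at most $C\int_r^{r'}(1+\sum_j\dot\pi_j^2)$, with $C$ locally uniform in $\bz'$. Taking $r=s$ and $\bz'=\bz$ shows that $F$ is bounded.

Next, by \eqref{e.holder} and $h\ge h_d$,
\[
D'(s,\bz;r,\bz')\ge\sum_i\Big(\frac{(z_i'-z_i)^2}{r-s}-\frac{(z_i'-x)^2}{r}\Big)-C .
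\]
As $\frac1{r-s}-\frac1r\ge s$, the infimum defining $F(r)$ is attained in a compact set independent of $r$. The triangle inequality now gives $F(r')-F(r)\le C\int_r^{r'}(1+\sum_j\dot\pi_j^2)$ for $r<r'$. Thus $F$ is the sum of an absolutely continuous function and a nonincreasing one, and $F(t)\le\int_s^t\dot F$.

\smallskip\noindent\textbf{Step 2. Showing that $\dot F\le\lambda$ a.e.}
Fix a non-exceptional time $r$ at which $F$ is differentiable. We may assume that $r$ is a Lebesgue point of each $\dot\pi_i$, $\dot\pi_i^2$ and $\frac{\dd}{\dd r}h(r,\pi_i(r))$, and of the indicators of the sets $\{\pi_i=\pi_j\}$ and $\{\pi_i=\ell\}$. Let $\bz'$ attain $F(r)$. It suffices to continue $\bz'$ by paths $\zeta$ on $[r,r+\delta]$ such that $\pi(r+\delta)\sim\zeta(r+\delta)$ and the $\mu'$-slack of $\zeta$ is at most $\lambda(r)\delta+o(\delta)$.

For small $\delta$, different positions $w$ can be treated separately. The particles at $w$ form a block of consecutive letters of the word, with $a$ letters $y$ and $b$ letters $z$. In particular $b\le a+1$. Below, a slack rate $\kappa$ means a slack of at most $\kappa\delta+o(\delta)$.

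Suppose first that $a=0$ and $b=1$. On an entropy shock, let the $z$-particle follow the shock. Otherwise let it move with constant velocity $V_-(r,w)$. In both cases its slack rate is $0$.

Suppose now that $a\ge1$, and write $u,\sigma,\rho,\rho'$ for the values at $(r,w)$. We use two kinds of moves.
\begin{itemize}
\item A $z$-particle may \emph{stay}, by following a path $\pi_i$ that is adjacent to it in the block. If $n\ge1$ particles stay, their joint slack rate is $n\sigma-\rho'$.
\item A $z$-particle at the left end of the block may \emph{leave} with constant velocity $V_-$, provided $V_-<u$. One at the right end may leave with velocity $V_+$, provided $V_+>u$. A leaving particle has slack rate $0$, because $h$ is $C^1$ up to each side of a boundary path.
\end{itemize}
Both moves preserve the ordering at time $r+\delta$. We must achieve the rate $a\sigma-\rho$, and there are three cases.

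\emph{No shock.} Here $V_-=V_+=V$ and $\rho=\rho'\le\sigma=(u-V)^2$. If $b\le a$ or $V=u$, let all particles stay. Otherwise $b=a+1$, both ends of the block are $z$-particles, and one of them may leave. Let the other $a$ stay. In each case the rate is at most $a\sigma-\rho$.

\emph{Non-entropy shock.} Here $V_-<u<V_+$ and $\rho=\sigma$. Let the $z$-particles at the ends leave, and let the $a-1$ interior ones stay. The rate is $(a-1)\sigma=a\sigma-\rho$.

\emph{Entropy shock.} Here $\rho=0$ and $\rho'=\sigma$. Let all particles stay. The rate is $(b-1)_+\sigma\le a\sigma$.

Summing over $w$ gives $\dot F(r)\le\lambda(r)$.

\smallskip\noindent\textbf{Step 3. The reverse inequality.}
Reverse time and replace $h$ by $-h$. This preserves \eqref{e.hj.eq} and all slacks, and changes $V$ to $-V$. It exchanges the two kinds of shocks, and hence the roles of $\mu$ and $\mu'$ in Definition~\ref{d.dual}. Apart from this local structure, Steps 1 and 2 used only coercivity. That now follows from
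\[
D(r,\by;t,\by')\ge\sum_i\Big(\frac{(y_i-x)^2}r+\frac{(y_i-y_i')^2}{t-r}\Big)-C,
\]
which holds because $h-h_d$ is bounded. So the same argument, with the letters $y$ and $z$ exchanged, gives $\le$ in \eqref{e.int}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.id}]
For \eqref{e.id3}, apply \eqref{e.int} to the word $zyz\cdots yz$ with $\bz=w^{m+1}$. The only $\by\sim\bz$ is $w^m$.

For \eqref{e.id2}, use the word $yzy\cdots zy$ with $\bz=\bx$. Then \eqref{e.int} reads
\[
\sup_{\by^0\succ\bx}\big\{h(s,\by^0)-h(s,\bx)+E(s,\by^0;t,\by)\big\}-h(t,\by)=\sup_{\bz\prec\by}\big\{E'(s,\bx;t,\bz)-h(t,\bz)\big\}.
\]
The set $\{\by^0\succ\bx\}$ is a product of intervals, and its point nearest to $x^{m+1}$ is $\by^*:=(x,\bx)$. Since $h=h_d+O(s)$ at time $s$,
\[
h(s,\by^0)-h(s,\bx)\le-|\by^0-\by^*|^2/s+O(s),
\]
and the left side is $O(s)$ at $\by^0=\by^*$. As $E$ is continuous and bounded above, letting $s\to0$ gives \eqref{e.id2}. The case $m=0$ is the first claim of \eqref{e.id1}.

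For $x'>x$, use the word $zy$ with $\bz=x'$ and $t=1$. The point of $[x',\infty)$ nearest to $x$ is $x'$, so the same limit gives
\[
S(x',y)-\varphi(y)=\sup_{z\le y}\{S'(x',z)-\varphi(z)\}.
\]
Here the limit passes through the supremum because $E'(s,x';1,z)-\varphi(z)\le2(x'-x)z+C$ uniformly in $s$. The word $yz$ handles $x'<x$. Finally, $D'\ge0$ and $h(s,x)\ge0$ give $\varphi(y)\ge E'(s,x;1,y)$, and we let $s\to0$.
\end{proof}

\subsection{Constructing dual triples}

\begin{lem}\label{l.geo}
Let $\nu$ be $L$-simple and put $L':=L+2\sqrt L$. Geodesics of $e_\nu$ exist and are polygonal, and $e_\nu$ is semialgebraic. Each geodesic is either a straight line that collects nothing, or has all speeds at most $L'$. In particular $e_\nu(s,x;t,y)=d(s,x;t,y)$ if $|y-x|>L'(t-s)$.
\end{lem}

\begin{proof}
Existence follows by the direct method, since the collected mass is upper semicontinuous under uniform convergence. Let $K$ be the union of the segments, let $R$ be its diameter, and let $r$ be the least distance between two segments. A geodesic is linear while it is off $K$, so each excursion from $K$ back to $K$ joins two different segments.

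At most $2/r$ excursions last longer than $r/2$. Each of the others has spatial displacement at least $r/2$. Suppose there are $n$ of these, and let $\tau\le1$ be the time between the first and the last visit to $K$. During that time the Dirichlet energy is at least $(nr/2)^2/\tau$. By comparison with a straight line it is at most $R^2/\tau+L\tau$. So $n$ is bounded, and geodesics are polygons with a bounded number of pieces. The value of a polygon is a semialgebraic function of its vertices, so $e_\nu$ is semialgebraic by the Tarski--Seidenberg theorem.

Consider a corner with velocities $w_1,w_2$. Cutting it over time $\delta$ on each side saves energy $\delta(w_1-w_2)^2/2$ and loses mass at most $2L\delta$. Hence $|w_1-w_2|\le2\sqrt L$. A maximal portion of the geodesic that collects nothing is straight. It is either the whole geodesic or adjacent to a piece that runs along a segment. This proves the speed bound.
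\end{proof}

\begin{lem}\label{l.triple}
Let $\nu$ be $L$-simple and let $x\in\R$.
\begin{enumerate}
\item There are dual triples $(\mu_n,h,\mu_n')$ from $x$ with $\mu_n\Rightarrow E_\nu$ and $I(\mu_n)\to I(\nu)$.
\item Let $\varphi=P_x+\psi\ge S_\nu(x,\cdot)$, where $\psi$ is continuous, piecewise linear and compactly supported. There are dual triples $(\mu_n,h,\mu'_n)$ from $x$ with $h(1,\cdot)=\varphi$, $\mu_n'\Rightarrow E_\nu$ and $I(\mu_n')\to I(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $h:=e_\nu(0,x;\cdot,\cdot)$. By Lemmas~\ref{l.basic} and~\ref{l.geo}, $h$ is continuous and semialgebraic, $h\ge h_d$, and $h=h_d$ outside the cone with $c=L'$. We have $h(q)-h(p)\ge e_\nu(p;q)$, with equality along geodesics from $(0,x)$.

Let $q\notin\operatorname{supp}\nu$ be a point where $h$ is differentiable, and let $w$ be the final velocity of a geodesic to $q$. Then $(\partial_th-V^2)+(\tilde w-V)^2\ge0$ for all $\tilde w$, with equality at $\tilde w=w$. Hence \eqref{e.hj.eq} holds at $q$ and $V=w$. In the cone $|w|\le L'$, so $h$ is tractable. Include the segments of $\nu$ among its boundary paths. The triangle inequality shows that the density of $\nu$ is at most $\sigma_\ell$ on each of them.

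Next let $q$ lie on a non-entropy shock $\ell$ at a non-exceptional time, and define $w$ as before. If $w>\dot\ell$, the geodesic arrives through the smooth region to the left of $\ell$, so $w=V_-<\dot\ell$, a contradiction. Likewise $w<\dot\ell$ is impossible. So $w=\dot\ell$, and $h$ has derivative $\sigma_\ell-w^2$ at $q$ along the last piece. That piece therefore collects mass at rate $\sigma_\ell>0$. Thus $\nu$ has density $\sigma_\ell$ on non-entropy shocks.

If $\nu$ gives no mass to entropy shocks, take $\mu_n:=\nu$ and let Definition~\ref{d.dual} determine $\mu_n'$. Otherwise, finitely many entropy shocks $\ell$ are pieces of segments, with constant densities $\rho\le\sigma_\ell$. Shorten each such piece by $\eps$ at both ends, multiply its density by $1-\eps$, and translate it to the right by $\eta$. For small $\eta$ the new piece lies in a smooth region of $h$. Along it, $(\dot\ell-V)^2$ is uniformly close to $\sigma_\ell$ and hence exceeds $(1-\eps)\rho$. After adding the new pieces to the boundary paths, we can complete the modified network and the same $h$ to a dual triple. Let $\eta\to0$ and then $\eps\to0$, using Lemma~\ref{l.move} and \eqref{e.holder}.

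\smallskip
(2) Take $h(1,\cdot):=\varphi$ and $h(t,y):=\inf_z\{\varphi(z)-e_\nu(t,y;1,z)\}$ for $t<1$. This function is semialgebraic. With $z_0:=x+(y-x)/t$,
\begin{equation}\label{e.back}
\varphi(z)-d(t,y;1,z)=h_d(t,y)+\psi(z)+\frac t{1-t}(z-z_0)^2 .
\end{equation}
Since $0\le e_\nu-d\le L(1-t)$, the infimum is attained and $h$ is continuous on $(0,1]\times\R$. The assumption on $\varphi$ and the triangle inequality give $h\ge e_\nu(0,x;\cdot,\cdot)\ge h_d$. Choose $c$ with $\operatorname{supp}\psi\subset[x-c,x+c]$. Taking $z=z_0$ shows that $h=h_d$ outside the corresponding cone.

Let $(t,y)$ lie in the cone, let $z$ be a minimizer, and consider a geodesic from $(t,y)$ to $(1,z)$. Either its speeds are at most $L'$, or it is straight and collects nothing. In the second case $z$ also minimizes \eqref{e.back}. Then $|z-x|\le c$, and the velocity $\frac t{1-t}(z-z_0)+z-x$ is at most $\frac12\operatorname{Lip}(\psi)+c$ in absolute value.

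Again $h(q)-h(p)\ge e_\nu(p;q)$, now with equality along these geodesics. The rest of the proof of (1) applies with time reversed, using initial velocities in place of final ones. It shows that $h$ is tractable, that the density of $\nu$ is at most $\sigma_\ell$, and that it equals $\sigma_\ell$ on entropy shocks. Moving the pieces of $\nu$ off the non-entropy shocks as before gives $\mu_n'$, and Definition~\ref{d.dual} determines $\mu_n$.
\end{proof}

\subsection{Removing and inserting a line}

For a limit $E$ of multi-path values, we call $E(0,\cdot\,;1,\cdot)$ with $m=1$ its sheet.

\begin{prop}\label{p.remove}
Let $\bar I(E)<\infty$ and $x\in\R$, and put $h:=E(0,x;\cdot,\cdot)$ and $\varphi:=h(1,\cdot)$. There is an $E'$ with
\[
\bar I(E')+Q_x(\varphi)\le\bar I(E)
\]
such that \eqref{e.id1}--\eqref{e.id3} hold, where $S,S'$ are the sheets of $E,E'$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l.approx} and~\ref{l.triple}(1), there are dual triples $(\mu_n,h_n,\mu_n')$ from $x$ with $\mu_n\Rightarrow E$ and $I(\mu_n)\to\bar I(E)$. By \eqref{e.id1}, $h_n\to h$ locally uniformly. By Proposition~\ref{p.ent}, the $\mu_n'$ have bounded cost, so $\mu_n'\Rightarrow E'$ along a subsequence. The same proposition gives the inequality, since $Q_x$ is lower semicontinuous under locally uniform convergence.

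The identities pass to the limit because each supremum can be restricted to a compact set independent of $n$. In \eqref{e.id2} the range is already compact. By \eqref{e.holder}, the expression maximized in \eqref{e.ins} is $2(x'-x)z+O(1)$, and the one in \eqref{e.id3} is
\[
\sum_i\Big(\frac{(z_i-x)^2}t-\frac{(z_i-w)^2}{t-s}\Big)+O(1),
\]
both uniformly in $n$.
\end{proof}

\begin{prop}\label{p.insert}
Let $\mu'$ be a network, and let $\varphi\ge S_{\mu'}(x,\cdot)$ with $Q_x(\varphi)<\infty$. There is a network $\mu$ with $S_\mu=\Ins_{x,\varphi}S_{\mu'}$ and $I(\mu)\le I(\mu')+Q_x(\varphi)$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and take $\nu\le\mu'$, $L$ and $\nu_n$ from Lemma~\ref{l.approx}. By Lemma~\ref{l.geo}, all the rows $S_{\nu_n}(x,\cdot)$ equal $P_x$ outside $U:=[x-L',x+L']$. On $U$ they converge uniformly to $S_\nu(x,\cdot)\le\varphi$.

Choose $\varphi^\eps=P_x+\psi^\eps$, with $\psi^\eps\ge0$ continuous, piecewise linear and compactly supported, such that
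\[
\|\varphi^\eps-\varphi\|_\infty\le\eps,\qquad Q_x(\varphi^\eps)\le Q_x(\varphi)+\eps,\qquad\varphi^\eps>\varphi\ \text{ on }U .
\]
To get it, add to $\varphi-P_x$ a low trapezoid that is positive on $U$, cut off far away, and interpolate on a fine mesh. For large $n$ we have $\varphi^\eps\ge S_{\nu_n}(x,\cdot)$, so Lemma~\ref{l.triple}(2) applies.

A diagonal argument now gives dual triples $(\mu_n,h_n,\mu_n')$ with $\mu_n'\Rightarrow E_{\mu'}$ and $h_n(1,\cdot)\to\varphi$ uniformly. By Proposition~\ref{p.ent}, they can be chosen with $\limsup I(\mu_n)\le I(\mu')+Q_x(\varphi)$. Since the rate function of \cite{DDV} has compact sublevel sets, a subsequence of $e_{\mu_n}$ converges to some $e_\mu$ with $I(\mu)\le I(\mu')+Q_x(\varphi)$. The last identity in \eqref{e.id1} passes to the limit as in the preceding proof.
\end{proof}

\section{Proofs of the main results}\label{s.proofs}

\subsection{Iterated removal}\label{s.iter}

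Let $\mu$ be a network and put $E^1:=E_\mu$. Given $E^j$, apply Proposition~\ref{p.remove} at $x_j$ to get $E^{j+1}$. Write $h_j:=E^j(0,x_j;\cdot,\cdot)$ and $\varphi_j:=h_j(1,\cdot)$, and let $T^j$ be the sheet of $E^j$. Then for every $k$,
\begin{equation}\label{e.sum}
\sum_{j\le k}Q_{x_j}(\varphi_j)+\bar I(E^{k+1})\le I(\mu).
\end{equation}
Taking all coordinates of $\by$ equal in \eqref{e.id2} gives
\[
E^j\big(0,(x_j,\dots,x_n);1,y^{n-j+1}\big)=\varphi_j(y)+E^{j+1}\big(0,(x_{j+1},\dots,x_n);1,y^{n-j}\big).
\]
Summing over $j\le n$ and comparing with \eqref{e.greene}, we see that $\varphi_j=W_j[\mu]$.

\begin{lem}\label{l.rows}
The ensemble $\varphi=(\varphi_1,\dots,\varphi_k)$ is admissible, and $S_\varphi(x_j,\cdot)=S_\mu(x_j,\cdot)$ for $j\le k$.
\end{lem}

\begin{proof}
Let $S^j$ be as in \eqref{e.Sj}. By \eqref{e.id1}, $T^j=\Ins_{x_j,\varphi_j}T^{j+1}$. Insertion is monotone in the sheet and $T^{k+1}\ge S^{k+1}$, so $T^j\ge S^j$ for all $j$. Hence $\varphi_j\ge T^{j+1}(x_j,\cdot)\ge S^{j+1}(x_j,\cdot)$. Together with \eqref{e.sum}, this is admissibility.

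Insertion acts on each row separately, and $T^j(x_j,\cdot)=\varphi_j=S^j(x_j,\cdot)$. Applying the remaining $j-1$ insertions to this row gives $T^1(x_j,\cdot)=S^1(x_j,\cdot)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.main}}

Lemma~\ref{l.rows} and \eqref{e.sum} give $\ge$ in \eqref{e.main}. Conversely, let $\varphi$ be admissible. Start from the zero network and apply Proposition~\ref{p.insert} to $\varphi_k,\dots,\varphi_1$ in turn. Admissibility is exactly the hypothesis needed at each step. The result is a network with sheet $S_\varphi$ and cost at most $Q(\varphi)$. This proves (1).

Suppose the common value is finite. The constraint is closed and the rate function has compact sublevel sets, so a minimizing network exists. Let $\mu$ be any minimizer and use the notation of Section~\ref{s.iter}. By Lemma~\ref{l.rows} and part (1), $Q(\varphi)\ge I(\mu)$. Then \eqref{e.sum} shows that $\varphi$ is a minimizer and that $\bar I(E^{k+1})=0$. Hence $E^{k+1}=E_0$. In particular $T^{k+1}=S^{k+1}$, so $S_\mu=S_\varphi$.

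Fix $p=(s,w)$ with $0<s<t\le1$. Apply \eqref{e.id3} to $E^j,E^{j+1},\dots,E^k$ with $m=1,2,\dots$ in turn, and use $E^{k+1}=E_0$. This gives, for $1\le j\le k+1$,
\begin{equation}\label{e.gt}
E^j(p;t,y)=\sum_{i=j}^kh_i(p)+\GT[h_j(t,\cdot),\dots,h_k(t,\cdot),d(p;t,\cdot)](y).
\end{equation}
The case $m=0$, $t=1$ of \eqref{e.id3} says that $h_j(p)=\inf_y\{\varphi_j(y)-E^{j+1}(p;1,y)\}$. Substituting \eqref{e.gt} shows that the $h_j$ are the functions defined in \eqref{e.hj}. Now \eqref{e.gt} with $j=1$ reads $e_\mu=e_\varphi$.\qed

\subsection{Proof of Corollary~\ref{c.main} and Proposition~\ref{p.two}}

For the corollary, let $J_*$ be the value of \eqref{e.main}. The event $\mathcal T(r)$ corresponds to an open set of metrics that contains a minimizer. Hence $\liminf_\eps\eps^{3/2}\log\mathbf P[\mathcal T(r)]\ge-J_*$.

Let $F_r$ be the closed set of metrics outside $O$ whose sheet is within $r$ of $f$ on $\Lambda\cap[-1/r,1/r]^2$. As $r\downarrow0$, these sets decrease to a closed set $F_0$, whose elements satisfy the constraint and are not minimizers. By compactness of sublevel sets, the infimum of the rate over $F_r$ increases to its infimum over $F_0$, and the latter exceeds $J_*$. The LDP upper bound for $F_r$ proves the corollary.

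We turn to the proposition. If the rate is finite, the case $k=1$ of Theorem~\ref{t.main} shows that both energies are finite, and \eqref{e.ins} shows that $\Delta$ is nondecreasing. Conversely, assume these conditions. An ensemble of finite energy is admissible and has rows $f_1,f_2$ exactly when it has the form $(f_1,g)$ with
\[
\sup_{z\le y}(g-f_1)(z)=\Delta(y),\qquad g\ge P_{x_2},\qquad(g-f_1)(y)\le(g-P_{x_1})(z)\ \text{ for all }y\le z .
\]
Since $\Delta(y)\to-\infty$ as $y\to-\infty$, the first condition holds if and only if $g-f_1\le\Delta$ with equality on $\operatorname{supp}(\dd\Delta)$. Given the first condition, the third says that $g\ge P_{x_1}+\Delta$. So the three conditions amount to \eqref{e.taut}.

The set \eqref{e.taut} is convex and contains $f_2$, and $Q_{x_2}$ is strictly convex where it is finite. Theorem~\ref{t.main} therefore gives a unique minimizing ensemble $(f_1,f_*)$, and every minimizing network has the metric $e_{(f_1,f_*)}$.\qed

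\subsection{Proof of Theorem~\ref{t.sheet}}

By contraction, the LDP holds with the good rate function $J(S)=\inf\{I(\mu):S_\mu=S\}$. If this is finite, take a minimizer $\mu$. By Section~\ref{s.iter}, its lines form an admissible infinite ensemble with the required rows and with total energy at most $J(S)$.

Conversely, let $\varphi$ be such an ensemble, with finite total energy $A$. For each $k$, Theorem~\ref{t.main} gives a network $\mu_k$ of cost at most $A$ whose sheet agrees with $S$ on the rows $x_1,\dots,x_k$. A subsequence of $e_{\mu_k}$ converges to some $e_\mu$ with $I(\mu)\le A$. Its sheet agrees with $S$ on a dense set of rows, and so everywhere by continuity. Hence $J(S)\le A$.\qed

\subsection{Proof of Theorem~\ref{t.iso}}\label{s.iso}

Keep the notation of Section~\ref{s.iter}. The inequality $\sum_jQ_{x_j}(\varphi_j)\le I(\mu)$ follows from \eqref{e.sum}. For the converse we compare the two sides one velocity at a time. For $v\in\R$ put
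\[
M_v:=\sum_\gamma\int\big(\rho_\gamma-(\dot\gamma-v)^2\big)_+\dd t,\qquad\text{so that}\qquad\int_\R M_v\,\dd v=I(\mu).
\]
Let
\[
G_n(v):=\sup_{\by}\Big\{E_\mu(0,(x_1,\dots,x_n);1,\by)+2v\sum_{i\le n}(y_i-x_i)-nv^2\Big\}.
\]
Equivalently, $G_n(v)$ is the supremum of $\mu(\bigcup_i\gr(\pi_i))-\sum_i\int_0^1(\dot\pi_i-v)^2$ over paths with $\pi_i(0)=x_i$.

\smallskip\noindent\textbf{Step 1. Showing that $\liminf_nG_n(v)\ge M_v$.}
Fix $M<M_v$. Choose finitely many non-overlapping arcs of the paths of $\mu$, over which the integrals of $\rho_\gamma-(\dot\gamma-v)^2$ add up to more than $M$. Extend each arc to $[0,1]$ with velocity $v$. The extended paths have joint value greater than $M$ in the problem above, except that they start from the wrong points. By density of the sequence and continuity of $E_\mu$, we can move their starting points to distinct $x_j$'s and keep the value above $M$. For large $n$ these points are among $x_1,\dots,x_n$. From the remaining points, run straight paths with velocity $v$. These do not decrease the value.

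\smallskip\noindent\textbf{Step 2. Bounding $G_n(v)$ by the lines.}
Write $\psi_j:=\varphi_j-P_{x_j}$ and $w_j:=x_j+v$, and set
\[
g_j(y):=\varphi_j(y)+2v(y-x_j)-v^2=\psi_j(y)-(y-w_j)^2 .
\]
Applying \eqref{e.id2} to $E^1,\dots,E^n$ in turn gives
\[
G_n(v)\le\sum_{j\le n}\ \sup_{\bz\prec\by}\Big\{\sum_ig_j(y_i)-\sum_ig_j(z_i)\Big\},
\]
where $\by$ has $n-j+1$ coordinates in the $j$th term. The alternating sum equals
\[
g_j(w_j)+\int_{w_j}^\infty Ng_j'-\int_{-\infty}^{w_j}Ng_j' .
\]
Here $N(y)$ is the number of $y_i$ minus the number of $z_i$ that lie beyond $y$, as seen from $w_j$. By interlacing, $N\in\{0,1\}$. So the $j$th term is at most
\[
m_j(v):=\psi_j(w_j)+\int_{w_j}^\infty\big(\psi_j'(y)-2(y-w_j)\big)_+\dd y+\int_{-\infty}^{w_j}\big(-\psi_j'(y)-2(w_j-y)\big)_+\dd y .
\]
Since $\int_0^\infty(q-2a)_+\,\dd a=\frac14q_+^2$, Tonelli's theorem gives $\int m_j(v)\,\dd v=Q_{x_j}(\varphi_j)$.

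The two steps show that $M_v\le\sum_jm_j(v)$ for every $v$. Integrating in $v$ gives $I(\mu)\le\sum_jQ_{x_j}(\varphi_j)$.\qed

\begin{thebibliography}{DDV}

\bibitem[Bha]{Bha} M. Bhatia, \emph{Duality in the directed landscape and its applications to fractal geometry}, arXiv:2301.07704.

\bibitem[BF]{BF} A. Borodin and P. L. Ferrari, \emph{Anisotropic growth of random surfaces in $2+1$ dimensions}, Comm. Math. Phys. 325 (2014).

\bibitem[DDV]{DDV} S. Das, D. Dauvergne and B. Vir\'ag, \emph{Upper tail large deviations of the directed landscape}, arXiv:2405.14924.

\bibitem[DT]{DT} S. Das and L.-C. Tsai, \emph{Solving marginals of the LDP for the directed landscape}, arXiv:2405.17041.

\bibitem[Dau21]{Dau21} D. Dauvergne, \emph{Last passage isometries for the directed landscape}, arXiv:2106.07566.

\bibitem[Dau23]{Dau23} D. Dauvergne, \emph{Wiener densities for the Airy line ensemble}, arXiv:2302.00097.

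\bibitem[DOV]{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, \emph{The directed landscape}, Acta Math. 229 (2022).

\bibitem[DV]{DV} D. Dauvergne and B. Vir\'ag, \emph{The directed landscape from Brownian motion}, arXiv:2405.00194.

\bibitem[DZ]{DZ} D. Dauvergne and L. Zhang, \emph{Disjoint optimizers and the directed landscape}, arXiv:2102.00954.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem[FM]{FM} P. A. Ferrari and J. B. Martin, \emph{Multiclass processes, dual points and M/M/1 queues}, arXiv:math-ph/0509045.

\bibitem[Gab]{Gab} D. Gabrielli, \emph{From combinatorics to large deviations for the invariant measures of some multiclass particle systems}, arXiv:0801.4156.

\bibitem[GH]{GH} S. Ganguly and M. Hegde, \emph{Sharp upper tail estimates and limit shapes for the KPZ equation via the tangent method}, preprint, 2022.

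\bibitem[Gre]{Gre} C. Greene, \emph{An extension of Schensted's theorem}, Adv. Math. 14 (1974).

\bibitem[Jen]{Jen} L. Jensen, \emph{Large deviations of the asymmetric simple exclusion process in one dimension}, Ph.D. thesis, New York University, 2000.

\bibitem[LPT]{LPT} P.-L. Lions, B. Perthame and E. Tadmor, \emph{A kinetic formulation of multidimensional scalar conservation laws and related equations}, J. Amer. Math. Soc. 7 (1994).

\bibitem[PS]{PS} M. Pr\"ahofer and H. Spohn, \emph{Scale invariance of the PNG droplet and the Airy process}, J. Stat. Phys. 108 (2002).

\bibitem[QT]{QT} J. Quastel and L.-C. Tsai, \emph{Hydrodynamic large deviations of TASEP}, arXiv:2104.04444.

\bibitem[Var]{Var} S. R. S. Varadhan, \emph{Large deviations for the asymmetric simple exclusion process}, Adv. Stud. Pure Math. 39 (2004).

\bibitem[War]{War} J. Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. 12 (2007).

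\end{thebibliography}

\end{document}
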